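\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\EFx}{\textsf{EFx}}
\newcommand{\alloc}{\mathcal{A}}

\begin{document}

\title{\bfseries Sharper $\EFx$ Approximations in Terms of the Range Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among additive agents, with the aim of approximating envy-freeness up to any positively-valued good ($\EFx$). Following Barman, Kar, and Pathak, we measure an instance by its range parameter $\gamma\in(0,1]$: the nonzero values of any one good differ by a factor of at most $1/\gamma$. The best guarantee known so far is the larger of their factor $\frac{2\gamma}{\sqrt{5+4\gamma}-1}$ and the recent factor $1/\sqrt2$, which holds for all additive instances.

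First, we show that a $\frac{2\gamma}{1+\gamma}$-$\EFx$ allocation can be computed in polynomial time for every instance. This improves the bound of Barman et al.\ for every $\gamma<1$, and it exceeds both known bounds for $0.547\le\gamma<1$.

Second, when all values are positive, we show that a $\left(1-(1-\gamma)^2\right)$-$\EFx$ allocation always exists, and that it can be computed in polynomial time for each fixed $\gamma$. The distance from exact $\EFx$ is thus quadratic in $1-\gamma$, where it was previously linear. This factor exceeds both known bounds for $0.459\le\gamma<1$; it equals $3/4$ at $\gamma=1/2$ and $0.99$ at $\gamma=0.9$. Both results hold for any number of agents and goods.
\end{abstract}

\section{Introduction}

Discrete fair division asks how goods that cannot be split should be shared among agents with different preferences. Envy cannot always be avoided in this setting, so the theory is built on relaxations of envy-freeness. Among the most demanding is $\EFx$, due to Caragiannis et al.~\cite{CKM19}. It requires that any envy of one agent toward another disappear when any one good that she values is deleted from the envied bundle. Whether additive valuations always admit an $\EFx$ allocation is a major open problem.

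Much of the progress for an arbitrary number of agents concerns $\alpha$-$\EFx$ allocations, in which the requirement holds up to a factor $\alpha\le1$. Plaut and Roughgarden~\cite{PR20} obtained $\alpha=1/2$. Amanatidis et al.~\cite{AMN20} and Farhadi et al.~\cite{FHL21} obtained $(\sqrt5-1)/2\approx0.618$ in polynomial time. Very recently, Vishwa Prakash HV~\cite{HV26} proved existence for $\alpha=1/\sqrt2\approx0.707$.

Barman, Kar, and Pathak~\cite{BKP23} proposed a quantitative route toward exact $\EFx$. They define the \emph{range parameter} $\gamma$ of an instance as the smallest ratio between two nonzero values of the same good. Different goods may still have very different values. Their main theorem gives a $\frac{2\gamma}{\sqrt{5+4\gamma}-1}$-$\EFx$ allocation in polynomial time, and they show that the analysis of their algorithm is tight. They ask for a better dependence on $\gamma$ and, in particular, whether exact $\EFx$ allocations exist for $\gamma\ge1/2$. To our knowledge, the best guarantee available before the present work is
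\begin{equation}\label{eq:prior}
\max\left\{\frac{1}{\sqrt2},\ \frac{2\gamma}{\sqrt{5+4\gamma}-1}\right\},
\end{equation}
which behaves as $1-\frac23(1-\gamma)$ when $\gamma$ approaches $1$.

\medskip\noindent
{\bf Our Results and Techniques.}
Our first result is a polynomial-time algorithm that finds a $\frac{2\gamma}{1+\gamma}$-$\EFx$ allocation in every instance (Theorem~\ref{thm:general} in Section~\ref{sec:general}). Since $(2+\gamma)^2<5+4\gamma$ for $\gamma<1$, this strictly improves the main theorem of~\cite{BKP23}. It improves on~\eqref{eq:prior} whenever $\frac{1}{2\sqrt2-1}<\gamma<1$, where $\frac1{2\sqrt2-1}\approx0.547$.

Our second result concerns instances in which every agent values every good positively. For these we obtain the factor $1-(1-\gamma)^2$, in time polynomial in the input size and $1/(1-\gamma)$ (Theorem~\ref{thm:positive} in Section~\ref{sec:positive}). The first-order loss in~\eqref{eq:prior} disappears, and the new factor is the larger one for $0.459\le\gamma<1$. The same argument gives exact $\EFx$ when no good is too small (Corollary~\ref{cor:exact}). Table~\ref{tab:compare} compares the bounds. We do not settle the question of exact $\EFx$ for $\gamma\ge1/2$.

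\begin{table}[h]
\centering
\begin{tabular}{l|ccccc}
$\gamma$ & $0.5$ & $0.6$ & $0.7$ & $0.8$ & $0.9$\\\hline
Barman et al.~\cite{BKP23} & $0.608$ & $0.698$ & $0.781$ & $0.859$ & $0.931$\\
Best previous bound~\eqref{eq:prior} & $0.707$ & $0.707$ & $0.781$ & $0.859$ & $0.931$\\
Theorem~\ref{thm:general} (all instances) & $0.667$ & $0.750$ & $0.824$ & $0.889$ & $0.947$\\
Theorem~\ref{thm:positive} (positive values) & $0.750$ & $0.840$ & $0.910$ & $0.960$ & $0.990$
\end{tabular}
\caption{Approximation factors for $\EFx$, rounded to three decimals.}
\label{tab:compare}
\end{table}

Call the largest value of a good its \emph{weight}. Both algorithms build a partial allocation and then complete it by envy-cycle elimination~\cite{LMMS04}, in decreasing order of weight, as in~\cite{BKP23}. This two-stage plan also underlies~\cite{AMN20,FHL21,MS23}. Our contribution lies in the two constructions of the partial allocation.

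The algorithm of~\cite{BKP23} lets each agent look ahead to lighter goods when she selects her first good. This protects her, but it can put a light good into a bundle that later receives heavier ones, and their factor balances these two effects. We keep the look-ahead and remove its cost. The goods on offer are held in a buffer that satisfies Hall's condition with two goods per agent, and a set of goods is handed out in pairs as soon as the condition becomes tight for it. Every good that an agent skips is then allocated before the completion begins. The tight sets play the role of the crowns and expansions used in kernelization~\cite{CFJ04,Tho10}.

For positive values we use a local search. An agent whose requirement is violated takes the offending bundle minus one good, and its owner takes that good together with her old bundle. This move is a variant of the transfer in the leximin argument of~\cite{PR20}, and a related swap is used for chores in~\cite{GMQ25}. The extra good makes up for the disagreement between the two agents as long as bundles weigh at most about $1/(1-\gamma)$ times the lightest good in play. Once bundles are heavier than that, envy-cycle elimination loses only $(1-\gamma)^2$.

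\medskip\noindent
{\bf Additional Related Work.}
Exact $\EFx$ allocations exist for identical valuations and for additive agents who rank the goods in the same order~\cite{PR20}. They also exist for three additive agents~\cite{CGM24}, and when all the values of each agent lie within a factor of two of one another~\cite{ABF21}. This last condition compares different goods, whereas $\gamma$ compares different agents. The case $\gamma=1$ is that of restricted additive valuations; see~\cite{ARS22}. Exact $\EFx$ can also be achieved by leaving fewer goods unallocated than there are agents~\cite{CKMS21}.

On the negative side, it is now known that $\EFx$ allocations need not exist for submodular valuations~\cite{AMM26} or for additive chores~\cite{HT26}. Pairwise maximin share allocations, also studied in~\cite{BKP23}, need not exist for additive goods~\cite{Aziz26,Golz26}.

\section{Notation and Preliminaries}

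An instance $\langle[n],[m],\{v_i\}_i\rangle$ has $n\ge1$ agents, $m\ge1$ goods, and a nonnegative additive valuation $v_i$ for each agent $i$. Let $P_i=\{g\in[m] : v_i(g)>0\}$. We assume that each good lies in some $P_i$, since a good that nobody values can be added to any bundle without affecting Definition~\ref{def:efx}. The instance is \emph{positive} if $P_i=[m]$ for all $i$. We abbreviate $S\cup\{g\}$ and $S\setminus\{g\}$ to $S+g$ and $S-g$. In statements about running time, the values are integers written in binary.

\medskip\noindent
{\bf Range Parameter.}
The \emph{weight} of a good $g$ is $w(g)=\max_i v_i(g)$, and $w(S)=\sum_{g\in S}w(g)$. The range parameter is $\gamma=\min\{v_i(g)/w(g) : i\in[n],\ g\in P_i\}$. Thus
\begin{equation}\label{eq:range}
\gamma\,w(g)\le v_i(g)\le w(g)\qquad\text{for all } i\in[n] \text{ and } g\in P_i .
\end{equation}
We index the goods $g_1,\dots,g_m$ so that $w(g_1)\ge\dots\ge w(g_m)$, and we set $w(g_{m+1})=0$.

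\medskip\noindent
{\bf Allocations.}
A \emph{partial allocation} $\alloc=(A_1,\dots,A_n)$ is a tuple of disjoint bundles of goods. It is an \emph{allocation of $S$} if the union of the bundles is $S$, and simply an \emph{allocation} if $S=[m]$.

\medskip\noindent
{\bf Fairness Notion.}
We use the same definition as~\cite{CKM19,BKP23}.

\begin{definition}[$\alpha$-$\EFx$]\label{def:efx}
Let $\alpha\in(0,1]$. A partial allocation $\alloc$ is $\alpha$-$\EFx$ if $v_i(A_i)\ge\alpha\,v_i(A_j-g)$ for all agents $i\ne j$ and all $g\in A_j\cap P_i$. It is (exactly) $\EFx$ if this holds with $\alpha=1$.
\end{definition}

\begin{remark}
The general bounds in~\cite{PR20,AMN20,HV26} hold for a stronger definition, in which $g$ ranges over all of $A_j$. On positive instances the two definitions coincide.
\end{remark}

\section{Finding Approximately $\EFx$ Allocations}\label{sec:general}

This section establishes the factor $\frac{2\gamma}{1+\gamma}$ for all instances. Section~\ref{sec:ece} gives conditions under which a partial allocation can be completed; they are used again in Section~\ref{sec:positive}. Section~\ref{sec:hall} constructs a partial allocation that meets them.

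\subsection{Envy-Cycle Elimination}\label{sec:ece}

We use the following standard fact.

\begin{lemma}[\cite{LMMS04}]\label{lem:ece}
Given a partial allocation and a nonempty set $N$ of agents, one can permute the bundles of the agents in $N$, in polynomial time, so that no agent's value decreases and some $s\in N$ satisfies $v_i(A_i)\ge v_i(A_s)$ for all $i\in N$.
\end{lemma}

\begin{definition}[Ordered partial allocation]
A partial allocation $\alloc$ with set of unassigned goods $U$ is \emph{ordered} if $w(h)\ge w(g)$ for every agent $i$, every $h\in A_i$, and every $g\in U\cap P_i$.
\end{definition}

An ordered partial allocation need not consist of the heaviest goods. Each agent's goods are compared only with the unassigned goods that she values.

\begin{lemma}\label{lem:complete}
Let $\alloc$ be an ordered $\alpha$-$\EFx$ partial allocation with set of unassigned goods $U$. Suppose that one of the following conditions holds.
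\begin{enumerate}[(a)]
\item $\alpha\le\frac{2\gamma}{1+\gamma}$, and $v_i(A_i)\ge\alpha\,v_i(g)$ for all $i\in[n]$ and $g\in U$.
\item $\left(\frac1\alpha-1\right)v_i(A_i)\ge(1-\gamma)\,w(g)$ for all $i\in[n]$ and $g\in U$.
\end{enumerate}
Then an $\alpha$-$\EFx$ allocation can be computed from $\alloc$ in polynomial time.
\end{lemma}
\begin{proof}
Let $g$ be a heaviest good in $U$, and let $N=\{i : g\in P_i\}$. Apply Lemma~\ref{lem:ece} to $N$, and give $g$ to the resulting agent $s$. We show that all the hypotheses are preserved, so that the step can be repeated until $U$ is empty.

No agent's value decreases, so condition (a) or (b) persists. Before the step, all goods held by agents in $N$ have weight at least $w(g)$. This remains true after the step, and the other agents keep their bundles. As $g$ was heaviest in $U$, the new partial allocation is ordered.

The permutation preserves $\alpha$-$\EFx$, because it keeps the collection of bundles and lowers no value. Let $F$ be the bundle of $s$ after the permutation and before $g$ is added. It remains to check the requirement of an agent $i\ne s$ toward $F+g$. If $i\notin N$, the requirement is the same as toward $F$. So let $i\in N$, and let $u$ be her value for her own bundle. Then $u\ge v_i(F)$, which settles the removal of $g$. For $h\in F\cap P_i$, inequality~\eqref{eq:range} gives $v_i(h)\ge\gamma w(h)\ge\gamma w(g)$. Hence
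\begin{equation}\label{eq:swap}
v_i(F+g-h)\le u+(1-\gamma)\,w(g).
\end{equation}
Under (b), the right-hand side is at most $u/\alpha$. Under (a), there are two cases. If $F\cap P_i=\{h\}$, then $v_i(F+g-h)=v_i(g)\le u/\alpha$. Otherwise $u\ge v_i(F)\ge2\gamma w(g)$, and the right-hand side of~\eqref{eq:swap} is at most $u\left(1+\frac{1-\gamma}{2\gamma}\right)=\frac{1+\gamma}{2\gamma}\,u\le u/\alpha$.
\end{proof}

\subsection{Look-Ahead Guided by Hall's Condition}\label{sec:hall}

Until the proof of Theorem~\ref{thm:general}, assume that $\gamma\ge\sqrt2-1$, and set
\[
\eta=\frac{1+\gamma}{2},\qquad \alpha=\frac{\gamma}{\eta}=\frac{2\gamma}{1+\gamma}.
\]
The assumption says that $2\eta^2\ge1$, or equivalently that $2\gamma\eta\ge\alpha$.

Algorithm~\ref{alg:hall} reads the goods in decreasing order of weight. It maintains the set $R$ of unread goods, a buffer $B$, the set $U$ of goods deferred to the completion, and the set $Z$ of agents with empty bundles. For $X\subseteq B$, let
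\[
N(X)=\{i\in Z : X\cap P_i\ne\emptyset\}.
\]
Within an iteration, $N(\cdot)$ always refers to the set $Z$ at the start of that iteration. An agent receives one or two goods in the iteration in which she leaves $Z$, and the algorithm never changes her bundle afterward.

\begin{algorithm}[ht]
\caption{Look-ahead guided by Hall's condition}\label{alg:hall}
\textbf{Input:} An instance with range parameter $\gamma\ge\sqrt2-1$.\\
\textbf{Output:} A partial allocation $\alloc$ with set of unassigned goods $U$.
\begin{algorithmic}[1]
\STATE Set $A_i=\emptyset$ for all $i$, and set $Z=[n]$, $R=[m]$, and $B=U=\emptyset$.
\WHILE{$B\cup R\ne\emptyset$}
\STATE Let $\sigma=\max_{g\in B}w(g)$, with $\sigma=0$ if $B=\emptyset$.
\IF{some nonempty $X\subseteq B$ has $|X|=2|N(X)|$}
\STATE \emph{Pair step.} Divide $X$ so that each agent in $N(X)$ gets two goods that she values. Remove $X$ from $B$ and $N(X)$ from $Z$.
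\ELSIF{$R\ne\emptyset$ and the good $g\in R$ of smallest index has $w(g)\ge\eta\sigma$}
\STATE \emph{Read step.} Move $g$ from $R$ to $B$ if some agent in $Z$ values it, and to $U$ otherwise.
\ELSE
\STATE \emph{Pick step.} Choose $j\in Z$ who values a good of weight $\sigma$ in $B$. Give her a good $f\in B$ that maximizes $v_j(f)$, and remove $f$ from $B$.
\IF{some $X\subseteq B$ has $j\in N(X)$ and $|X|=2|N(X)|-1$}
\STATE Divide $X$ so that $j$ gets one more good that she values, and every other agent in $N(X)$ gets two goods that she values. Remove $X$ from $B$ and $N(X)$ from $Z$.
\ELSE
\STATE Remove $j$ from $Z$.
\ENDIF
\ENDIF
\ENDWHILE
\RETURN $\alloc$ and $U$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:invariant}
Every step of Algorithm~\ref{alg:hall} can be carried out, and the algorithm runs in polynomial time. At the start of each iteration,
\begin{enumerate}[(i)]
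\item every good in $B$ has weight at least $\eta\sigma$, and
\item $|Y|\le2|N(Y)|$ for all $Y\subseteq B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Removing goods from $B$ cannot increase $\sigma$. A good that enters a nonempty buffer has weight in $[\eta\sigma,\sigma]$, and a good that enters an empty buffer is its heaviest good. This proves (i).

For (ii) we use the following observation. Give each $i\in Z$ a capacity $c_i\in\{1,2\}$, and write $c(S)=\sum_{i\in S}c_i$. Suppose that $|Y|\le c(N(Y))$ for all $Y\subseteq B$, with equality for $Y=X$. By Hall's theorem, the goods of $X$ can be assigned to agents who value them without exceeding any capacity. By the equality, each $i\in N(X)$ gets exactly $c_i$ goods. Moreover, every $Y\subseteq B\setminus X$ satisfies
\begin{equation}\label{eq:residual}
|Y|=|X\cup Y|-|X|\le c(N(X\cup Y))-c(N(X))=c(N(Y)\setminus N(X)).
\end{equation}

Property (ii) holds initially. Assume that it holds at the start of an iteration. For a pair step, the observation with all capacities equal to $2$ shows that the division exists and that (ii) is preserved. In the other two steps, we have
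\begin{equation}\label{eq:slack}
|Y|\le2|N(Y)|-1\qquad\text{for all nonempty } Y\subseteq B.
\end{equation}
If a read step adds $g$ to $B$, then $N(\{g\})\ne\emptyset$. Together with~\eqref{eq:slack}, this shows that (ii) is preserved.

Consider a pick step. The buffer is nonempty, since otherwise a read step would apply. The agent $j$ exists by (ii). Set $c_j=1$ and $c_i=2$ for $i\ne j$. By~\eqref{eq:slack}, every subset $Y$ of the remaining buffer has $|Y|\le c(N(Y))$. If the set $X$ exists, then $|X|=c(N(X))$, so the division exists. Since $j\in N(X)$, inequality~\eqref{eq:residual} then gives (ii) for the next iteration. If $X$ does not exist, every $Y$ with $j\in N(Y)$ has $|Y|\le2|N(Y)|-2$, so (ii) survives the removal of $j$.

Each iteration reads a good or assigns a good, so there are at most $2m$ iterations. To find $X$, it suffices to minimize $2|N(X)|-|X|$ over the sets $X\subseteq B$ that contain a prescribed good, trying each good of $B$ in a pair step and each good of $B\cap P_j$ in a pick step. This is a minimum-cut computation. The divisions are found by bipartite matching.
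\end{proof}

The next lemma shows that an agent who leaves $Z$ is protected against every single good that is still in play.

\begin{lemma}\label{lem:exit}
Suppose that agent $i$ leaves $Z$ in some iteration, and that $g\in B\cup R$ at the start of that iteration. Then $v_i(A_i)\ge\alpha\,v_i(g)$.
\end{lemma}
\begin{proof}
The buffer is nonempty at the start of the iteration, and goods are read in decreasing order of weight. Hence $v_i(g)\le w(g)\le\sigma$. If $i$ receives two goods, both come from $B$ and she values both. Lemma~\ref{lem:invariant}(i) gives $v_i(A_i)\ge2\gamma\eta\sigma\ge\alpha\sigma$.

Otherwise $i$ is the agent $j$ of a pick step, and $A_i=\{f\}$. If $g\in B$, then $v_i(f)\ge v_i(g)$. If $g\in R$, then $w(g)<\eta\sigma$, because no read step was possible. Agent $i$ values a good of weight $\sigma$ in $B$, so $v_i(f)\ge\gamma\sigma=\alpha\eta\sigma\ge\alpha\,v_i(g)$.
\end{proof}

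\begin{lemma}\label{lem:partial}
The output of Algorithm~\ref{alg:hall} is ordered, is $\alpha$-$\EFx$, and satisfies condition (a) of Lemma~\ref{lem:complete}.
\end{lemma}
\begin{proof}
Let $g\in U\cap P_i$. When $g$ was read, no agent in $Z$ valued it, so $i$ had left $Z$ in an earlier iteration. Her goods were therefore read before $g$ and have weight at least $w(g)$. Also, $g$ was in $R$ when she left, so $v_i(A_i)\ge\alpha\,v_i(g)$ by Lemma~\ref{lem:exit}. This proves that $\alloc$ is ordered and satisfies (a).

Every bundle has at most two goods. The requirement of agent $i$ toward $A_k$ is trivial unless $A_k=\{a,b\}\subseteq P_i$. Consider the iteration in which such a bundle was formed. Both $a$ and $b$ were in $B$ at its start, and at least one of them was in the set $X$. If $i$ was still in $Z$, then $i\in N(X)$, and she left $Z$ in this iteration. Otherwise she had left earlier. In both cases, $a$ and $b$ were in $B\cup R$ at the start of the iteration in which she left. Lemma~\ref{lem:exit} gives $v_i(A_i)\ge\alpha\max\{v_i(a),v_i(b)\}$, as required.
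\end{proof}

\begin{theorem}\label{thm:general}
For every instance with additive valuations and range parameter $\gamma\in(0,1]$, a $\frac{2\gamma}{1+\gamma}$-$\EFx$ allocation exists and can be computed in polynomial time.
\end{theorem}
\begin{proof}
If $\gamma\ge\sqrt2-1$, run Algorithm~\ref{alg:hall} and complete its output using Lemmas~\ref{lem:partial} and~\ref{lem:complete}. If $\gamma<\sqrt2-1$, then $\frac{2\gamma}{1+\gamma}<2-\sqrt2<\frac{\sqrt5-1}{2}$. In this case use the algorithm of~\cite{AMN20}, which computes a $\frac{\sqrt5-1}{2}$-$\EFx$ allocation in polynomial time for all additive valuations.
\end{proof}

\begin{remark}
For $\gamma\ge\sqrt2-1$, the analysis of this algorithm is tight; see Appendix~\ref{app:tight}.
\end{remark}

\section{Finding Approximately $\EFx$ Allocations under Positive Valuations}\label{sec:positive}

This section establishes the factor $1-(1-\gamma)^2$. Throughout, the instance is positive, so $\gamma\,w(S)\le v_i(S)\le w(S)$ for every agent $i$ and every set of goods $S$. We assume $\gamma<1$, since Theorem~\ref{thm:general} gives exact $\EFx$ for $\gamma=1$.

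We will find an $\alpha$-$\EFx$ allocation of the $t$ heaviest goods, for some $t$, in which every bundle is large enough for condition (b) of Lemma~\ref{lem:complete}. Section~\ref{sec:exchange} develops the local search, and Section~\ref{sec:floor} uses it to find $t$ and the allocation.

\subsection{Exchanges above a Floor}\label{sec:exchange}

Fix any $\alpha\in(\gamma,1]$. We measure a bundle by a combination of its weight and its value.

\begin{definition}[Level]
The \emph{level} of a set $S$ for agent $i$ is $\ell_i(S)=\min\{w(S),\ v_i(S)/\alpha\}$. The level of an agent is the level, for her, of her own bundle.
\end{definition}

Levels are monotone in $S$, and
\begin{equation}\label{eq:level}
v_i(S)\le\ell_i(S)\le w(S),\qquad \ell_i(S)\ge\frac{\gamma}{\alpha}\,w(S).
\end{equation}
The local search has two parameters: a lower bound $b>0$ on the weights of the goods in play, and a \emph{floor} $\lambda\ge0$ on the levels of the agents. Write
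\[
\lambda^+=\frac{\gamma}{\alpha}(\lambda+b).
\]
Agent $i$ is \emph{heavy} if $w(A_i)\ge\lambda+b$, and \emph{light} otherwise. She is \emph{needy} if she is light and $v_i(A_i)<\lambda^+$. By~\eqref{eq:level}, an agent who is not needy has level at least $\lambda^+$.

\begin{algorithm}[ht]
\caption{\textsc{Exchange}$(\alloc,b,\lambda)$}\label{alg:exchange}
\begin{algorithmic}[1]
\WHILE{there are agents $i\ne j$ and a good $g\in A_j$ with $v_i(A_i)<\alpha\,v_i(A_j-g)$}
\IF{$i$ is light}
\STATE \emph{Light step.} Set $(A_i,A_j)\gets(A_j-g,\ A_i+g)$.
\ELSE
\STATE \emph{Heavy step.} Set $(A_i,A_j)\gets(A_j-g,\ A_i)$. If some agent is now needy, add $g$ to the bundle of one such agent. Otherwise stop and return $(\alloc,g)$.
\ENDIF
\ENDWHILE
\RETURN $\alloc$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:exchange}
Let $S$ be a set of goods, each of weight at least $b$, and suppose that $\lambda^+\ge\lambda$. Let $\alloc$ be an allocation of $S$ in which every agent has level at least $\lambda$. Then \textsc{Exchange}$(\alloc,b,\lambda)$ terminates and returns one of the following:
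\begin{enumerate}[(i)]
\item an $\alpha$-$\EFx$ allocation of $S$ in which every agent has level at least $\lambda$; or
\item a good $g\in S$ and an allocation of $S-g$ in which no agent is needy.
\end{enumerate}
If $\alpha<1$, the number of steps is $O\!\left(n^2\left(1+\frac{\ln(2/\gamma)}{\ln(1/\alpha)}\right)\right)$.
\end{lemma}
\begin{proof}
We show that all levels remain at least $\lambda$ and that no agent becomes needy. Consider one step. Let $A_i$ and $A_j$ denote the bundles before the step, and let $T=A_j-g$. By~\eqref{eq:level} and the choice of $i$, $j$, and $g$,
\begin{equation}\label{eq:gain}
\ell_i(T)\ge v_i(T)>\frac{v_i(A_i)}{\alpha}\ge\ell_i(A_i)\ge\lambda .
\end{equation}
In particular, $w(A_j)\ge v_i(T)+b>\lambda+b$, so $j$ is heavy before the step.

\smallskip\noindent
\emph{Light step.} By~\eqref{eq:gain}, the value and the level of $i$ increase. She cannot become needy: if she was not needy, her value was already at least $\lambda^+$. The new bundle of $j$ has weight $w(A_i)+w(g)\ge\lambda+b$. So $j$ remains heavy, and her level is at least $\lambda^+\ge\lambda$.

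\smallskip\noindent
\emph{Heavy step.} Here $\ell_i(A_i)\ge\lambda^+$, so~\eqref{eq:gain} gives $v_i(T)>\lambda^+$. Agent $j$ receives $A_i$ and remains heavy. Thus neither of them is needy after the exchange, and both have level at least $\lambda^+$. If no agent is needy, we have outcome (ii). Otherwise $g$ goes to a needy agent. Her bundle had weight at least $\lambda$, so she becomes heavy.

\smallskip
If the loop ends without outcome (ii), we have outcome (i). It remains to bound the number of steps. Every heavy step that does not return decreases the number of needy agents, so there are at most $n+1$ heavy steps. Now consider a run of consecutive light steps. During the run, heavy agents stay heavy. The bundle of a light agent changes only when she plays the role of $i$, and then her value strictly increases. Hence the run is finite.

Finally, let $\alpha<1$. After an agent first plays the role of $i$ in the run, her bundle is nonempty and, by~\eqref{eq:gain}, her value is at least $\max\{\lambda,\gamma b\}\ge\gamma(\lambda+b)/2$. Each further such step multiplies her value by more than $1/\alpha$, and her value is below $\lambda+b$ as long as she is light. She therefore plays this role at most $2+\ln(2/\gamma)/\ln(1/\alpha)$ times in the run.
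\end{proof}

Taking $\alpha=1$ already gives exact $\EFx$ when no good is too small. Let $\mu$ be the maximum of $\min_i v_i(A_i)$ over all allocations; note that $\mu\le w([m])/n$.

\begin{corollary}\label{cor:exact}
If every good in a positive instance has weight greater than $\frac{1-\gamma}{\gamma}\,\mu$, then there is an exact $\EFx$ allocation in which every agent has value at least $\mu$.
\end{corollary}
\begin{proof}
For $\alpha=1$, levels are equal to values. Apply Lemma~\ref{lem:exchange} to an allocation that attains $\mu$, with $\lambda=\mu$ and $b=w(g_m)$. The hypothesis gives $\lambda^+=\gamma(\mu+b)>\mu$. Outcome (ii) would give every agent more than $\mu$, which is impossible. So we obtain outcome (i).
\end{proof}

\subsection{Raising the Floor and Deferring Light Goods}\label{sec:floor}

From now on, set
\[
\alpha=1-(1-\gamma)^2=\gamma(2-\gamma),\qquad\text{so that}\qquad\lambda^+=\frac{\lambda+b}{2-\gamma}.
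\]
The map $\lambda\mapsto\lambda^+$ has the fixed point $\Lambda=b/(1-\gamma)$, and
\begin{equation}\label{eq:contract}
\Lambda-\lambda^+=\frac{\Lambda-\lambda}{2-\gamma}.
\end{equation}
In particular, $\lambda\le\Lambda$ implies $\lambda\le\lambda^+\le\Lambda$.

Write $M_t=\{g_1,\dots,g_t\}$. Algorithm~\ref{alg:floor} maintains an allocation of $M_t$, starting with $t=m$. Whenever \textsc{Exchange} fails to reach $\alpha$-$\EFx$, it frees a good. If the floor is below $\Lambda$, this outcome raises the floor. If the floor equals $\Lambda$, the freed good takes the place of $g_t$, and $g_t$ is deferred to the completion.

\begin{algorithm}[ht]
\caption{Raising the floor and deferring light goods}\label{alg:floor}
\textbf{Input:} A positive instance with range parameter $\gamma<1$.\\
\textbf{Output:} An index $t$ and an allocation $\alloc$ of $M_t$.
\begin{algorithmic}[1]
\STATE Set $t=m$, and let $\alloc$ be any allocation of $M_m$.
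\LOOP
\STATE Set $b=w(g_t)$, $\Lambda=b/(1-\gamma)$, and $\lambda=\min\{\Lambda,\ \min_i\ell_i(A_i)\}$.
\STATE Update $\alloc$ by running \textsc{Exchange}$(\alloc,b,\lambda)$.
\IF{the outcome is (i)}
\RETURN $t$ and $\alloc$.
\ELSIF{$\lambda<\Lambda$}
\STATE \emph{Raising round.} Add the freed good $g$ to any bundle.
\ELSE
\STATE \emph{Deferring round.} If the freed good $g$ is not $g_t$, replace $g_t$ by $g$ in the bundle that contains $g_t$. Set $t\gets t-1$.
\ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:floor}
At the start of every round of Algorithm~\ref{alg:floor}, and when it returns, $t\ge1$ and $\alloc$ is an allocation of $M_t$ with
\begin{equation}\label{eq:floor}
\ell_i(A_i)\ge\frac{w(g_{t+1})}{1-\gamma}\qquad\text{for all } i\in[n].
\end{equation}
\end{lemma}
\begin{proof}
The claim holds initially because $w(g_{m+1})=0$. Suppose that it holds at the start of a round. Then $w(g_{t+1})/(1-\gamma)\le\lambda\le\Lambda$, and Lemma~\ref{lem:exchange} applies with $S=M_t$. In outcome (i), all levels are at least $\lambda$. After a raising round, all levels are at least $\lambda^+\ge\lambda$. In both cases~\eqref{eq:floor} is preserved.

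In a deferring round we have $\lambda^+=\lambda=\Lambda$, and \textsc{Exchange} returns an allocation of $M_t-g$ with no needy agent. All levels are then at least $\Lambda$. We claim that this remains true when an agent $k$ has $g_t$ replaced by $g$. The weight of her bundle does not decrease, since $w(g)\ge b=w(g_t)$. So if she was heavy, she remains heavy. If she was light, her value was at least $\Lambda$, and it drops by at most $v_k(g_t)-v_k(g)\le(1-\gamma)b$. Her new value is therefore at least
\[
\Lambda-(1-\gamma)b=\Lambda\left(1-(1-\gamma)^2\right)=\alpha\Lambda .
\]
Her bundle still has weight at least $\Lambda$, so her level is at least $\Lambda$, as claimed.

We have obtained an allocation of $M_{t-1}$ with all levels at least $\Lambda=w(g_t)/(1-\gamma)$. This is~\eqref{eq:floor} for $t-1$. Since $\Lambda>0$, the bundles are nonempty, and hence $t-1\ge1$.
\end{proof}

\begin{lemma}\label{lem:time}
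Algorithm~\ref{alg:floor} terminates for all real values. For integer values, it runs in time polynomial in the input size and $1/(1-\gamma)$.
\end{lemma}
\begin{proof}
There are fewer than $m$ deferring rounds, so it suffices to bound the number of raising rounds for a fixed $t$. After a raising round with floor $\lambda<\Lambda$, the next floor is at least $\lambda^+$. By~\eqref{eq:contract}, the gap $\Lambda-\lambda$ shrinks by a factor of at least $2-\gamma>1$. The floor can take only finitely many values, so the algorithm terminates.

Now let the values be integers bounded by $V$, and write $\gamma=p/q$ with integers $0<p<q\le V$. Then $\alpha=p(2q-p)/q^2$. Every level is an integer multiple of $\frac1{p(2q-p)}$, and $\Lambda$ is an integer multiple of $\frac1{q-p}$. A nonzero gap is thus at least $V^{-3}$, while every gap is at most $\Lambda\le V^2$. Since $\ln(2-\gamma)\ge(1-\gamma)/2$, there are at most $1+10\ln V/(1-\gamma)$ raising rounds for each $t$. Each call to \textsc{Exchange} has polynomially many steps by Lemma~\ref{lem:exchange}, because $\ln(1/\alpha)\ge(1-\gamma)^2$ and $\ln(2/\gamma)\le\ln(2V)$.
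\end{proof}

\begin{theorem}\label{thm:positive}
Every positive instance with additive valuations and range parameter $\gamma$ admits a $\left(1-(1-\gamma)^2\right)$-$\EFx$ allocation. For $\gamma<1$, such an allocation can be computed in time polynomial in the input size and $1/(1-\gamma)$.
\end{theorem}
\begin{proof}
The case $\gamma=1$ follows from Theorem~\ref{thm:general}. For $\gamma<1$, Algorithm~\ref{alg:floor} returns an $\alpha$-$\EFx$ allocation $\alloc$ of $M_t$, within the time bound of Lemma~\ref{lem:time}. It is ordered, since it assigns exactly the $t$ heaviest goods. For every agent $i$ and every unassigned good $g$, Lemma~\ref{lem:floor} gives
\[
\left(\frac1\alpha-1\right)v_i(A_i)=(1-\gamma)^2\,\frac{v_i(A_i)}{\alpha}\ge(1-\gamma)^2\,\ell_i(A_i)\ge(1-\gamma)\,w(g_{t+1})\ge(1-\gamma)\,w(g).
\]
This is condition (b) of Lemma~\ref{lem:complete}, which yields an $\alpha$-$\EFx$ allocation of all the goods.
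\end{proof}

\section{Conclusion and Future Work}

We have raised the $\EFx$ guarantee for range parameter $\gamma$ to $\frac{2\gamma}{1+\gamma}$ in general and to $1-(1-\gamma)^2$ for positive instances. For $\gamma$ below roughly $0.547$ and $0.459$, respectively, the factor $1/\sqrt2$ of~\cite{HV26} remains better.

The question of Barman et al., whether exact $\EFx$ allocations exist for all instances with $\gamma\ge1/2$, remains open. We do not know the answer for any fixed $\gamma<1$, even for positive instances, without a condition such as the one in Corollary~\ref{cor:exact}. A natural intermediate goal is a quadratic loss in the presence of zero values. Our proof does not extend to that case, because an exchange may hand an agent a bundle that is heavy but worthless to her.

\begin{thebibliography}{99}

\bibitem{AMM26}
H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, and C.~Weidenbach.
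EFX need not exist. arXiv:2604.18216, 2026.

\bibitem{ARS22}
H.~Akrami, R.~Rezvan, and M.~Seddighin.
An EF2X allocation protocol for restricted additive valuations. In \emph{IJCAI}, 2022.

\bibitem{ABF21}
G.~Amanatidis, G.~Birmpas, A.~Filos-Ratsikas, A.~Hollender, and A.~A. Voudouris.
Maximum Nash welfare and other stories about EFX. \emph{Theoretical Computer Science}, 863, 2021.

\bibitem{AMN20}
G.~Amanatidis, E.~Markakis, and A.~Ntokos.
Multiple birds with one stone: Beating $1/2$ for EFX and GMMS via envy cycle elimination. \emph{Theoretical Computer Science}, 841, 2020.

\bibitem{Aziz26}
H.~Aziz.
Pairwise maximin share allocations need not exist. arXiv:2609.06282, 2026.

\bibitem{BKP23}
S.~Barman, D.~Kar, and S.~Pathak.
Parameterized guarantees for almost envy-free allocations. arXiv:2312.13791, 2023.

\bibitem{CKM19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
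The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem{CGM24}
B.~R. Chaudhury, J.~Garg, and K.~Mehlhorn.
EFX exists for three agents. \emph{Journal of the ACM}, 71(1), 2024.

\bibitem{CKMS21}
B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa.
A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 50(4), 2021.

\bibitem{CFJ04}
B.~Chor, M.~Fellows, and D.~Juedes.
Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. In \emph{WG}, 2004.

\bibitem{FHL21}
A.~Farhadi, M.~Hajiaghayi, M.~Latifian, M.~Seddighin, and H.~Yami.
Almost envy-freeness, envy-rank, and Nash social welfare matchings. In \emph{AAAI}, 2021.

\bibitem{GMQ25}
J.~Garg, A.~Murhekar, and J.~Qin.
Constant-factor EFX exists for chores. In \emph{STOC}, 2025.

\bibitem{Golz26}
P.~G\"olz.
PMMS allocations need not exist for 3 agents with additive valuations. arXiv:2609.08954, 2026.

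\bibitem{HT26}
W.~He and B.~Tao.
EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence. arXiv:2606.08872, 2026.

\bibitem{HV26}
Vishwa Prakash HV.
$1/\sqrt2$-EFX allocations exist. arXiv:2611.41829, version of December 2026.

\bibitem{LMMS04}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

\bibitem{MS23}
E.~Markakis and C.~Santorinaios.
Improved EFX approximation guarantees under ordinal-based assumptions. In \emph{AAMAS}, 2023.

\bibitem{PR20}
B.~Plaut and T.~Roughgarden.
Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 34(2), 2020.

\bibitem{Tho10}
S.~Thomass\'e.
A $4k^2$ kernel for feedback vertex set. \emph{ACM Transactions on Algorithms}, 6(2), 2010.

\end{thebibliography}

\appendix
\section{Tight Example for Theorem~\ref{thm:general}}\label{app:tight}

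Fix $\gamma\ge\sqrt2-1$, and consider two agents and five goods with the following values.
\begin{center}
\begin{tabular}{c|ccccc}
 & $g_1$ & $g_2$ & $g_3$ & $g_4$ & $g_5$\\\hline
$v_1$ & $1$ & $1$ & $1$ & $1$ & $1$\\
$v_2$ & $\gamma$ & $\gamma$ & $\gamma$ & $\gamma$ & $1$
\end{tabular}
\end{center}
All weights equal $1$, and the range parameter is $\gamma$. Algorithm~\ref{alg:hall} reads $g_1,\dots,g_4$, gives two of them to each agent in a pair step, and defers $g_5$. Neither agent envies the other, so the completion may give $g_5$ to agent~$1$. Agent~$2$ then has value $2\gamma$, while she values the other bundle at $1+\gamma$ after one of its first two goods is removed. The ratio is exactly $\frac{2\gamma}{1+\gamma}$.

\end{document}
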